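# Limits on Decaying Gravitino Dark Matter Below the Top Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmic-ray limits on the baryon number violating couplings $\lambda''_{3jk}$ from decaying gravitino dark matter disappear when the gravitino is lighter than the top quark. We close this gap with two decay modes, both calculated analytically. For decays through an off-shell top, one partial wave gives a lower bound on the width that is independent of the stop and chargino parameters. At one loop, the same couplings generate a dimension-six operator that gives decays without a top, at a rate that falls with only the second power of the sparticle masses. For a lifetime bound of $10^{28}$ s, sparticles at 1 TeV and $\tan\beta=10$, we find $\lambda''_{323}<3\times10^{-2}$, $5\times10^{-3}$ and $6\times10^{-5}$ at gravitino masses of 50, 100 and 170 GeV, with similar limits on $\lambda''_{312}$ and $\lambda''_{313}$.

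## I. Introduction

A gravitino can be the dark matter (DM) even if R-parity is broken, because its decays are Planck suppressed [1,2]. Searches for its decay products then constrain R-parity violating (RPV) couplings far more strongly than laboratory experiments do. For trilinear couplings, such limits were obtained from gamma rays and antiprotons in Refs. [3,4]. Dal and Raklev [5] obtained them from antideuterons, for gravitino masses of 10–800 GeV.

These limits have a gap. The three couplings $\lambda''_{3jk}$ produce a top quark in the three-body decay, and the limit on $\lambda''_{323}$ in Ref. [5] ends at the top threshold. Ref. [3] concluded that the gravitino can then be essentially stable if right-handed quark mixing is small. Monteux, Carlson and Cornell [6] recovered limits below threshold, but only by assuming a flavour symmetry that ties $\lambda''_{323}$ to $\lambda''_{223}$. Without such assumptions, the best bounds we know of come from neutron oscillations and resonant squark production, and lie at the level of 0.1–1 for TeV squarks [7,8].

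We show here that a single coupling $\lambda''_{3jk}$ makes the gravitino decay observably below threshold, with no flavour violation beyond the CKM matrix. The resulting limits extend down to about 20 GeV. Near threshold they are three to four orders of magnitude stronger than the laboratory bounds.

Several ingredients have precedents. The three-body width is due to Moreau and Chemtob [9]. Decays through an off-shell top have been discussed for neutralinos [10], and flavour-changing chargino loops for neutron oscillations [11]. Dudas *et al.* [12] estimated a loop-induced dimension-six gravitino operator of a different structure, containing $\gamma^\mu\psi_\mu$. Costa and Salla [13] studied spin-3/2 DM with effective three-quark couplings. To our knowledge, the partial-wave bound, the one-loop matching and the limits below are new.

We take the superpotential
$$
W\supset \tfrac12\lambda''_{ijk}\,\epsilon_{abc}\bar U_i^a\bar D_j^b\bar D_k^c ,\tag{1}
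$$
with one dominant coupling $\lambda''\equiv\lambda''_{3jk}$, $j<k$, in the quark mass basis. Squark masses are flavour diagonal, and we work at leading order in QCD. The widths are derived in Sec. II and related to observed fluxes in Sec. III. The limits follow in Sec. IV. No simulations are used.

## II. Gravitino decay

### A. Interactions and kinematics

Let $M$ and $P$ be the gravitino mass and momentum. On shell, the two-component gravitino field obeys $\psi_\mu\sigma^\mu=0$ and $P^\mu\psi_\mu=0$. Its coupling to a chiral multiplet $(\phi,\chi)$ then reduces to [14]
$$
\mathcal L=-\frac{\sqrt2}{M_P}\,D^\mu\phi^*\,\psi_\mu\chi+{\rm h.c.},\tag{2}
$$
where $M_P=2.435\times10^{18}$ GeV.

In the rest frame the spin sum is $\sum\psi_a\psi_b^\dagger=M(\delta_{ab}-\sigma_a\sigma_b/3)$. For a real vector $a$ and a spinor with $\sum\chi\chi^\dagger=q\cdot\sigma$, this gives
$$
\sum|a^\mu\psi_\mu\chi|^2=\tfrac43\,(P\cdot q)\,|\mathbf a|^2,\qquad |\mathbf a|^2=\frac{(P\cdot a)^2}{M^2}-a^2 .\tag{3}
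$$

Both decays below involve one quark of momentum $q=p_1$ and a massless pair $p_2,p_3$. We define
$$
K=p_2+p_3,\quad \Delta=p_2-p_3,\quad r=\frac{q^2}{M^2},\quad u=\frac{K^2}{M^2},
$$
together with $A=1+r-u$ and $\kappa=A^2-4r$. Then $2P\cdot q=M^2A$ and $|\mathbf q|^2=M^2\kappa/4$. Including six colour assignments and the charge conjugate mode, the width is
$$
\Gamma=\frac{12M}{1024\pi^3}\int_0^{(1-\sqrt r)^2}\!du\,\sqrt\kappa\,\Big\langle\sum|\mathcal M|^2\Big\rangle .\tag{4}
$$
The brackets denote an average over the direction $\mathbf n$ of $\Delta$ in the pair rest frame. The substitution $A=x+r/x$ turns $du\sqrt\kappa$ into $\kappa\,dx/(2x)$ on $r\le x\le1$, which makes all our integrands Laurent polynomials in $x$.

### B. Decay through an off-shell top

#### 1. Partial waves

In this subsection we neglect the down-type Yukawa couplings and corrections of order $M^2/m_{\tilde q}^2$. Label the top by 1 and the right-handed quarks $d_j,d_k$ by 2, 3. Let $c_i$ be the inverse squared mass of the corresponding right-handed squark. Squark exchange gives
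$$
\mathcal M=\frac{\sqrt2\lambda''}{M_P}\Big[c_1\,(p_1^\mu\psi_\mu\chi_1)(\chi_2\chi_3)+{\rm cyclic}\Big].\tag{5}
$$

Define $N=(\Delta\cdot\sigma)(K\cdot\bar\sigma)/K^2$. The matrices $(1\pm N)/2$ project onto $\chi_2$ and $\chi_3$. The second and third terms of Eq. (5) are therefore proportional to $-(\chi_2\chi_3)\,p_{2,3}^\mu\psi_\mu\frac12(1\pm N)\chi_1$.

We have $\langle\Delta^\mu\Delta^\nu\rangle=(K^\mu K^\nu-K^2g^{\mu\nu})/3$. The on-shell conditions then give $\psi_\mu\langle\Delta^\mu N\rangle=-\psi_\mu q^\mu/3$. With $\bar c=(c_2+c_3)/2$ and $\delta=(c_2-c_3)/2$, the amplitude becomes
$$
\mathcal M=\frac{\sqrt2\lambda''}{M_P}(\chi_2\chi_3)\,\psi_\mu\Big[\big(c_1+\tfrac23\bar c\big)q^\mu-\frac\delta2\big(K^\mu N+\Delta^\mu\big)-\frac{\bar c}2\big(\Delta^\mu N+\tfrac13q^\mu\big)\Big]\chi_1 .\tag{6}
$$
The three terms are spherical harmonics in $\mathbf n$ with $J=0,1,2$. They do not interfere after averaging.

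To square the last term, note that $N\chi_1$ has spin sum $q'\cdot\sigma$, where $q'$ is $q$ rotated by $\pi$ about $\mathbf n$ in the pair frame. Let $\zeta$ be the cosine of the angle between $\mathbf n$ and $\mathbf q$ in that frame. Then
$$
|\boldsymbol\Delta|^2=M^2\big(u+\tfrac14\kappa\zeta^2\big),\qquad 2P\cdot q'=M^2\big[A+\kappa(1-\zeta^2)/u\big].
$$
Using Eq. (3) and $|\chi_2\chi_3|^2=uM^2$, we find
$$
\Big\langle\sum|\mathcal M|^2\Big\rangle=\frac{|\lambda''|^2M^6}{3M_P^2}\Big[\big(c_1+\tfrac23\bar c\big)^2\kappa uA+\bar c^2\,w_2+\delta^2w_1\Big],\tag{7}
$$
where $w_1\ge0$ and
$$
w_2=\Big\langle\big(u+\tfrac14\kappa\zeta^2\big)\big(uA+\kappa(1-\zeta^2)\big)\Big\rangle-\frac{\kappa uA}{36}
=\frac{\kappa uA}{18}+u^2A+\frac{\kappa^2}{30}+\frac{2\kappa u}{3}.
$$

The integrals of $\kappa uA$, $u^2A$, $\kappa^2$ and $\kappa u$ with measure $du\sqrt\kappa$ are $f/30$, $h/30$, $f/6$ and $h/20$, respectively, where
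$$
\begin{aligned}
f(r)&=1-9r+45r^2-45r^4+9r^5-r^6+60r^3\ln r\\
&=60\int_r^1(1-y)^3(y-r)^3\,\frac{dy}{y},\\[4pt]
h(r)&=1-15r-80r^2+80r^3+15r^4-r^5-60r^2(1+r)\ln r\\
&=20\int_r^1(1-y)^3(y-r)^3\,\frac{dy}{y^2}.
\end{aligned}\tag{8}
$$
The three-body width is thus
$$
\Gamma_3(r)=\frac{|\lambda''|^2M^7}{7680\pi^3M_P^2}\Big[\big(c_1+\tfrac23\bar c\big)^2f+\bar c^2\big(\tfrac29f+2h\big)+\delta^2(\dots)\Big],\tag{9}
$$
where the last term is non-negative.

At $r=0$ the bracket must be symmetric in the $c_i$, so its $c_1$ dependence fixes it to be $\sum c_i^2+\frac23\sum_{i<j}c_ic_j$. This requires the coefficient of the $J=2$ term to be $20/9$, in agreement with Eq. (9). For $c_3=0$, each charge mode reproduces the result of Ref. [9] as quoted in Eqs. (1.6) and (1.8) of Ref. [6]. For three degenerate squarks we obtain 15 in place of the factor 19 used there. The latter corresponds to treating the two down-squark amplitudes as identical.

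We normalise all widths to that for three massless quarks and a common squark mass $\tilde m$,
$$
\Gamma_0=\frac{|\lambda''|^2M^7}{1536\pi^3M_P^2\,\tilde m^4}.\tag{10}
$$

#### 2. Independence of the stop and chargino sectors

Below threshold the final state is $b_LW^{(*)}d_{jR}d_{kR}$. Stop mixing and chargino exchange give further diagrams. These can compete with the strongly suppressed top propagator and interfere destructively with it. They cannot, however, affect the $J=2$ wave.

To see this, cut any tree diagram at its $\lambda''$ vertex, leaving three branches. The numbers of $d_{jR}$ and $d_{kR}$ are conserved by all other vertices, so two of the branches contain these two quarks. Quark number and electric charge place both $b_L$ and $W^{(*)}$ in the third branch. There are then two cases.

* If the gravitino is attached to the third branch, $d_j$ and $d_k$ leave the $\lambda''$ vertex directly. The amplitude is $(\chi_2\chi_3)$ times a factor independent of $\mathbf n$, and is pure $J=0$.
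* Otherwise the third branch is a top propagator followed by $t^*\to bW^{(*)}$. These are the two down-squark diagrams of Eq. (5).

The $J=2$ wave therefore depends on no sparticle parameter other than $\bar c$, and its rate is a lower bound on the total.

#### 3. Integration over the top virtuality

The right-handed top reaches the $W$ vertex through one mass insertion. After integration over its decay products, Lorentz invariance makes its spin sum proportional to $q\cdot\sigma$. Eq. (9) therefore applies at each virtuality $s=q^2$, with weight
$$
\rho(s)=\frac1\pi\,\frac{m_t^2\,\gamma(s)}{(s-m_t^2)^2+m_t^2\Gamma_t^2}.\tag{11}
$$
Here $\sqrt s\,\gamma(s)$ is the width of a top of mass $\sqrt s$. With $w=m_W^2$ and nine massless $W$ channels, it is given by [15]
$$
\gamma(s)=\frac{9G_F^2s^2}{192\pi^3}\int_0^1\frac{2(1-x)^2(1+2x)\,dx}{(1-xs/w)^2+\Gamma_W^2/w}.\tag{12}
$$
Defining $\tilde m$ by $\tilde m^{-2}=\bar c$, we obtain our first result:
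$$
\frac{\Gamma_{\rm tree}}{\Gamma_0}\ \ge\ \epsilon_2^2\equiv\frac25\int_0^{M^2}ds\,\rho(s)\Big[\tfrac19f+h\Big]_{r=s/M^2}.\tag{13}
$$
We bound this integral in two mass ranges, neglecting the small widths $\Gamma_t$ and $\Gamma_W$.

**Light gravitinos.** For $M\le\sqrt2\,m_W$, neither propagator is smaller in magnitude than at zero momentum. Hence $\rho\ge3G_F^2s^2/(64\pi^4m_t^2)$. The integral forms in Eq. (8) give $\int_0^1r^2f\,dr=1/504$ and $\int_0^1r^2h\,dr=1/840$, so
$$
\epsilon_2^2\ \ge\ \frac{G_F^2M^6}{37800\,\pi^4m_t^2}.\tag{14}
$$

**Gravitinos with $m_W<M<m_t$.** Here we keep only the $W$ pole, for which
$$
\gamma(s)=\frac{G_F}{8\sqrt2\pi}\,\frac{(s-w)^2(s+2w)}{s^2},\qquad s>w .
$$
The weight $(1-y)^3(y-r)^3$ in Eq. (8) has integral $(1-r)^7/140$ and mean $(1+r)/2$. With $z=2/(1+r)$, Jensen's inequality gives
$$
f\ge\tfrac37(1-r)^7z,\qquad h\ge\tfrac17(1-r)^7z^2 .
$$
The integrand of Eq. (13) is then bounded below by a constant times $(s-w)^2(1-s/M^2)^7\varphi(s)$, where
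$$
\varphi(s)=\frac{z(1+3z)(s+2w)}{s^2(m_t^2-s)^2}.
$$
This function is built from sums and products of log-convex functions, so it is convex. The remaining weight has integral $(M^2-w)^{10}/(360M^{14})$ and mean $\bar s=w+\frac3{11}(M^2-w)$. A second use of Jensen's inequality yields
$$
\epsilon_2^2\ \ge\ \frac{G_Fm_t^2}{8\sqrt2\pi^2}\,\frac{(M^2-w)^{10}}{18900\,M^{14}}\,\varphi(\bar s).\tag{15}
$$

Since $f$ and $h$ decrease with $r$, $\epsilon_2$ increases with $M$. The bound therefore continues through the top threshold.

### C. Decay through a dimension-six operator

#### 1. The operator

The amplitude (5) has dimension seven, because three spinors of equal chirality need a derivative to couple to spin 3/2. A coupling without derivatives requires two quarks of one chirality and one of the other. Hypercharge then allows only $QQd_R$. The relevant operator is
$$
\mathcal O=\epsilon_{abc}\,\epsilon_{\alpha\beta}\,\big(Q_u^{a\alpha}\sigma^\mu\bar d_k^{\dagger c}\big)\big(\psi_\mu Q_d^{b\beta}\big).\tag{16}
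$$
Here $Q_u=(t_L,V_{tl}d_{lL})$ and $Q_d=(V^*_{mj}u_{mL},d_{jL})$ are the doublets that have Yukawa couplings to $\bar U_3$ and $\bar D_j$.

The Fierz identity $(\theta\chi_1)(\chi_2\chi_3)+{\rm cyclic}=0$, with $\theta=\sigma^\mu\bar d^\dagger_k$ and $\psi_\mu\sigma^\mu=0$, shows that $\mathcal O$ is odd under $Q_u\leftrightarrow Q_d$. Its second isospin component contains no top quark when $m=u,c$.

#### 2. Matching

We match at zero external momentum and neglect corrections of order $m_t^2/m_{\tilde q}^2$. Reducible graphs join the gravitino and one quark to a scalar line. This needs a factor of external momentum, so they do not contribute at dimension six.

In an irreducible one-loop graph, each external fermion has its own vertex. The $\lambda''^*$ vertex supplies $\bar d_k^\dagger$, and the Yukawa vertices $y_t$ and $y_j$ supply $Q_u$ and $Q_d$. The loop thus consists of a $\bar U_3$ line, a $\bar D_j$ line and a Higgs line, and the gravitino is attached to one of them.

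If the gravitino is attached to $\bar U_3$ or $\bar D_j$, the spinor structure is $\ell^\mu\ell^\nu(\psi_\mu\sigma_\nu\bar d_k^\dagger)(Q_uQ_d)$, where $\ell$ is the loop momentum. The integral is finite and proportional to $g^{\mu\nu}$, so these graphs vanish on shell.

Two graphs remain, both with the gravitino on the Higgs line. In the first, an $H_u$ scalar from the $y_t$ vertex converts to $\tilde H_u$ through Eq. (2). It reaches the $y_j$ vertex through the higgsino mass $\mu$. The loop is closed by a massless right-handed top and a $\tilde d_j$ squark.

The numerator of this graph is $\mu^*\ell_\nu\ell^\mu(Q_u\sigma^\nu\bar d_k^\dagger)(\psi_\mu Q_d)$. Replacing $\ell_\nu\ell^\mu$ by $\ell^2\delta_\nu^\mu/4$ cancels the top propagator, and leaves $\mathcal O$ times the Euclidean integral
$$
I_u=\int_0^\infty\frac{\ell^2\,d\ell^2\;\Pi_u(\ell^2)}{(\ell^2+|\mu|^2)(\ell^2+m_{\tilde d_j}^2)},\qquad
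\Pi_u=\frac{\sin^2\beta}{\ell^2}+\frac{\cos^2\beta}{\ell^2+m_A^2}.\tag{17}
$$
The $H_u$ propagator $\Pi_u$ contains both the light and the heavy doublet.

The second graph follows from the exchange $(H_u,Q_u,\bar U_3)\leftrightarrow(H_d,Q_d,\bar D_j)$. Both $\mu$ and $\lambda''$ change sign under this exchange, and so does $\mathcal O$. Its integral $I_d$ is Eq. (17) with $\sin\beta\leftrightarrow\cos\beta$ and $m_{\tilde d_j}\to m_{\tilde t}$. Up to a phase, the coefficient of $\mathcal O$ is therefore
$$
C=\frac{\sqrt2\,\lambda''^*\,y_ty_j\,\mu^*}{64\pi^2M_P}\,(I_u-I_d).\tag{18}
$$
There is a second operator with $j\leftrightarrow k$, which leads to a different final state.

The relative sign can be checked in the supersymmetric limit. There the squarks are massless and $\Pi_u=\Pi_d=1/(\ell^2+|\mu|^2)$, so $C=0$. This is required, since $\mathcal O$ would add a non-conserved term to the supercurrent.

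A light Higgs doublet removes the cancellation. For equal squark masses,
$$
I_u-I_d=-\cos2\beta\int_0^\infty\frac{m_A^2\,d\ell^2}{(\ell^2+m_A^2)(\ell^2+|\mu|^2)(\ell^2+\tilde m^2)}.\tag{19}
$$
This is positive for $\tan\beta>1$ and increases with $m_A$. For $m_A=|\mu|=\tilde m$ it equals $|\cos2\beta|/(2\tilde m^2)$.

#### 3. Width

We keep the decay to $b_L$, a left-handed $c$ or $u$, and a light right-handed quark. The $b$ mass is retained, so $r=m_b^2/M^2$, and we set $|V_{tb}|=1$ in the doublet $Q_u$.

The antisymmetry of $\mathcal O$ lets us place $b_L$ in the bilinear with the gravitino. The other two quarks form a current with averaged tensor $\frac23(K^\mu K^\nu-K^2g^{\mu\nu})$. Eq. (3) then gives
$$
\Big\langle\sum|\mathcal M|^2\Big\rangle=\tfrac19|C|^2\big(1-|V_{tj}|^2\big)M^4A(\kappa+12u).
$$
Inserting this in Eq. (4), we obtain our second result:
$$
\Gamma_{\rm loop}=\frac{|C|^2\big(1-|V_{tj}|^2\big)M^5}{640\pi^3}\,F_b(r),\tag{20}
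$$
$$
F_b(r)=\tfrac16\Big[(1-r)^5+5\big(1-8r+8r^3-r^4-12r^2\ln r\big)\Big].
$$
Dimension-seven contributions to this final state are suppressed by a further power of $M/\tilde m$.

For $m_A=|\mu|=\tilde m$, and in terms of the Standard Model Yukawa couplings $\hat y$,
$$
\epsilon_{\rm loop}\equiv\sqrt{\frac{\Gamma_{\rm loop}}{\Gamma_0}}
=\sqrt{\frac{24}5}\;\frac{\hat y_t\hat y_j\sqrt{1-|V_{tj}|^2}}{128\pi^2}\,(\tan\beta-\cot\beta)\,\frac{\tilde m}{M}\sqrt{F_b}.\tag{21}
$$
Here the flavour $j$ is that of the quark in the loop. We take $j=b$ for $\lambda''_{313}$ and $\lambda''_{323}$, and $j=s$ for $\lambda''_{312}$. Dropping the other choice can only lower the width.

At 1 TeV, $\hat y_t=0.86$, $\hat y_b=0.014$ and $\hat y_s=2.7\times10^{-4}$ [16]. With $\sqrt{1-|V_{tb}|^2}=0.041$ and $\tan\beta=10$, this gives
$$
\epsilon_{\rm loop}=\frac{\tilde m}{M}\sqrt{F_b}\times
\begin{cases}8.5\times10^{-6}&\text{for }\lambda''_{313},\ \lambda''_{323},\\ 4.0\times10^{-6}&\text{for }\lambda''_{312}.\end{cases}\tag{22}
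$$

## III. Flux at Earth

The flux of any decay product is proportional to the width times the spectrum per decay. A flux limit is therefore a lower limit $\tau_{\rm min}$ on the lifetime, and depends on the decay mode only through that spectrum.

For antideuterons, Ref. [6] found that the $uds$ and $cbs$ yields differ by only 20–30% in the energy ranges of BESS and AMS-02. The loop decay gives $cbs$ or $cbd$. The light-quark limits of Refs. [5,6] can thus be carried over approximately by rescaling the width.

Gamma rays currently give strong limits that do not depend on antideuteron formation. From the Fermi isotropic background, Blanco and Hooper [17] obtain 95% CL limits that generally lie at $(1\text{–}5)\times10^{28}$ s. Their analysis covers masses from 10 GeV upward, and includes all quark pairs as well as $W^+W^-$. Kilic, Yang and Youn [18] find that limits for three-quark final states can differ from the two-quark ones by about a factor of two.

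We adopt $\tau_{\rm min}=10^{28}$ s, the lower end of the range in Ref. [17]. This is an external input, obtained for similar but not identical final states. We have not refitted the data, and our limits do not carry an exact confidence level. They scale as $\tau_{\rm min}^{-1/2}$.

## IV. Limits on RPV couplings

### A. Current limits

The tree and loop modes have different final states, so their rates add. If gravitinos make up the DM, requiring $\Gamma<1/\tau_{\rm min}$ gives
$$
|\lambda''_{3jk}|<\frac{\lambda_0}{\sqrt{\epsilon_2^2+\epsilon_{\rm loop}^2}},\qquad
\lambda_0=4.3\times10^{-7}\Big(\frac{100\ {\rm GeV}}{M}\Big)^{7/2}\Big(\frac{\tilde m}{\rm TeV}\Big)^2\Big(\frac{10^{28}\ {\rm s}}{\tau_{\rm min}}\Big)^{1/2}.\tag{23}
$$
Here $\lambda_0$ is the limit that Eq. (10) gives for a coupling to light quarks.

Table I evaluates Eq. (23) with all sparticles at 1 TeV, as in Ref. [5]. We use $m_t=172.5$ GeV, $m_W=80.4$ GeV and $m_b=4.8$ GeV. For $\epsilon_2$ we take Eq. (14) up to 100 GeV and Eq. (15) above.

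| $M$ (GeV) | $\epsilon_2$ | $\epsilon_{\rm loop}$ | any $\lambda''_{3jk}$, tree only | $\lambda''_{312}$ | $\lambda''_{313},\lambda''_{323}$ |
|---|---|---|---|---|---|
| 20 | $2.8\times10^{-7}$ | $3.5\times10^{-4}$ | – | 0.74 | 0.35 |
| 30 | $9.5\times10^{-7}$ | $2.6\times10^{-4}$ | – | 0.24 | 0.11 |
| 50 | $4.4\times10^{-6}$ | $1.6\times10^{-4}$ | 1.1 | 0.063 | 0.030 |
| 80 | $1.8\times10^{-5}$ | $1.0\times10^{-4}$ | 0.052 | 0.018 | $8.9\times10^{-3}$ |
| 100 | $3.5\times10^{-5}$ | $8.4\times10^{-5}$ | 0.012 | $8.1\times10^{-3}$ | $4.7\times10^{-3}$ |
| 120 | $7.0\times10^{-5}$ | $7.0\times10^{-5}$ | $3.3\times10^{-3}$ | $2.9\times10^{-3}$ | $2.3\times10^{-3}$ |
| 150 | $4.9\times10^{-4}$ | $5.6\times10^{-5}$ | $2.1\times10^{-4}$ | $2.1\times10^{-4}$ | $2.1\times10^{-4}$ |
| 170 | $1.1\times10^{-3}$ | $5.0\times10^{-5}$ | $6.0\times10^{-5}$ | $6.0\times10^{-5}$ | $6.0\times10^{-5}$ |

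*Table I. Suppression factors and upper limits on the couplings, for $\tilde m=1$ TeV and $\tau_{\rm min}=10^{28}$ s. The $\epsilon_{\rm loop}$ column refers to $\lambda''_{313}$ and $\lambda''_{323}$. This column and the last two assume $m_A=|\mu|=\tilde m$ and $\tan\beta=10$. The tree-only limits depend on no sparticle parameter except the two down-squark masses.*

The tree-level entries neglect the $b$ mass. We estimate that including it would lower the rate by up to about a factor of two at 50 and 120 GeV, and by less at 150–170 GeV. On the other hand, these entries omit the $J=0$ wave, which roughly triples the rate when it is given by Eq. (9) with degenerate squarks. The limits depend only on the square root of such factors.

### B. Comparison with previous limits

For a single dominant coupling, Refs. [4–6] give no limit at any mass in Table I.

The neutron oscillation bound quoted in Ref. [7] is $\lambda''_{312},\lambda''_{313}\lesssim0.1\,(m_{\tilde t}/400\ {\rm GeV})^2$, or about 0.6 at 1 TeV. Resonant squark production reaches couplings of order 0.1 [7,8]. These bounds do not assume gravitino DM. Under that assumption, our limits fall below 0.1 for $M$ above roughly 30–45 GeV, and are stronger by a factor of $10^3$–$10^4$ at 170 GeV. Even with $\tau_{\rm min}=10^{26}$ s, that factor would exceed 100.

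The limits also improve just above threshold, where Eq. (9) vanishes as $(1-r)^7$. At $M=180$ GeV the on-shell decay alone gives about $6\times10^{-4}$. The monotonicity of $\epsilon_2$ gives $5\times10^{-5}$.

### C. Heavier sparticles

The tree-level limits weaken as $\tilde m^2$. At $M=170$ GeV, a coupling of unity remains excluded for down squarks up to about 130 TeV.

The loop limits weaken only as $\tilde m$, and at large $\tan\beta$ they strengthen in proportion to $\tan\beta$. At $M=50$ GeV and $\tan\beta=10$, $\lambda''_{323}=1$ is excluded for a common sparticle mass up to about 30 TeV, neglecting the running of the Yukawa couplings.

## V. Conclusions

The top threshold does not hide the couplings $\lambda''_{3jk}$ from indirect DM searches. The $J=2$ wave of the decay through an off-shell top gives the lower bound in Eq. (13), which no choice of stop or chargino parameters can cancel at tree level. At lower masses, the dimension-six operator with the coefficient in Eq. (18) dominates for our benchmark. It changes the scaling of the width from $M^7/\tilde m^4$ to $M^5/\tilde m^2$.

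Together these modes give limits on all three couplings for gravitino masses of 20–170 GeV, where previous single-coupling analyses gave none, and they reach $6\times10^{-5}$ for TeV squarks. We have not improved the antideuteron formation model, and the absolute limits rely on a published lifetime bound. The width ratios $\epsilon_2^2$ and $\epsilon_{\rm loop}^2$ are independent of both, and can be applied to future results from AMS-02 and GAPS.

## References

[1] F. Takayama and M. Yamaguchi, Phys. Lett. B 485, 388 (2000).

[2] W. Buchmüller, L. Covi, K. Hamaguchi, A. Ibarra and T. Yanagida, hep-ph/0702184.

[3] S. Lola, P. Osland and A. R. Raklev, arXiv:0707.2510.

[4] N.-E. Bomark, S. Lola, P. Osland and A. R. Raklev, arXiv:0811.2969 and arXiv:0911.3376.

[5] L. A. Dal and A. R. Raklev, arXiv:1402.6259.

[6] A. Monteux, E. Carlson and J. M. Cornell, arXiv:1404.5952.

[7] A. Monteux, arXiv:1601.03737.

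[8] L. Calibbi *et al.*, arXiv:1602.04821.

[9] G. Moreau and M. Chemtob, hep-ph/0107286.

[10] E. L. Berger, B. W. Harris and Z. Sullivan, hep-ph/0012184.

[11] J. L. Goity and M. Sher, Phys. Lett. B 346, 69 (1995); D. Chang and W.-Y. Keung, Phys. Lett. B 389, 294 (1996).

[12] E. Dudas, T. Gherghetta, K. Kaneta, Y. Mambrini and K. A. Olive, arXiv:1905.09243.

[13] F. Costa and G. M. Salla, arXiv:2605.06796.

[14] J. Wess and J. Bagger, *Supersymmetry and Supergravity*, 2nd ed. (Princeton University Press, 1992).

[15] M. Jeżabek and J. H. Kühn, Nucl. Phys. B 314, 1 (1989).

[16] Z.-z. Xing, H. Zhang and S. Zhou, arXiv:0712.1419.

[17] C. Blanco and D. Hooper, arXiv:1811.05988.

[18] C. Kilic, Z.-X. Yang and T. Youn, arXiv:2610.22530.
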